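\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Latent Capacity Region of Symmetric Broadcast: A Short Proof by the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends an independent message to every nonempty subset of $K$ receivers, at a rate that depends only on the size of the subset. Tian determined the latent capacity region of this problem, that is, the set of rate vectors that are achievable on every channel on which a given vector is achievable. We give a short, self-contained proof of his theorem for all $K$ and all non-negative real rates. In the converse, each message is paired with the link that reaches the same receivers, and the entropy of these pairs is expanded by the chain rule, largest subsets first. This yields $2K$ inequalities, from which every bounding plane follows by two telescoping sums. The forward part uses only relabeling and single parity checks.
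\end{abstract}
\begin{IEEEkeywords}
Broadcast channel, chain rule, common message, latent capacity region.
\end{IEEEkeywords}

\section{Introduction}

Part of the shape of a broadcast capacity region does not depend on the channel. A bit delivered to a group of receivers can be given to any subgroup, and bits delivered to several small groups can be combined to serve a larger one. An achievable rate vector therefore brings other achievable vectors with it, and it is natural to ask for all of them.

Grokop and Tse \cite{GT} posed this question and answered it for two and three receivers. Tian \cite{Tian} called the answer the \emph{latent capacity region}, and determined it for any number of receivers when groups of equal size have equal rates. His theorem says that the only useful operation is to trade rate between two group sizes, at explicit exchange rates.

The difficulty lies in the converse. The proof in \cite{Tian} first finds a specially structured optimal solution of a linear program. It then follows that structure through two layers of induction, using a $K$-way submodularity inequality and a series of identities for the exchange rates. Salimi, Liu and Cui \cite{SLC,SLCisit} found a second route, through an explicit polyhedral description. They derive generalized cut-set bounds for broadcast networks from further multiway submodularity inequalities, and then match the resulting polytope with an achievable region. Romero and Varanasi \cite{RV16} gave another achievability proof, by superposition coding; see also \cite{RV20}.\footnote{Our comparison is with the arXiv version of \cite{SLC}, to which statement numbers refer. The full texts of \cite{SLCisit} and \cite{RV16} were not consulted.}

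The converse given here needs no multiway submodularity, no induction, and no description of the vertices or facets of the region. One chain rule expansion associates with a sequence of codes a vector $(h_1,\ldots,h_K)$. Its tail sums are at least those of the message rates, and its weighted initial sums are at most those of the link capacities. These two comparisons already imply the theorem.

Several ingredients are borrowed. The test channel is that of \cite{GT,Tian}, with erasures added so that one memoryless channel handles arbitrary real rates. Arguing by bounding planes follows \cite{Tian}, and joint entropies of messages and links are central in \cite{SLC}. Inequality (\ref{eqn:head}) below is, after a change of variables, the estimate with which the general converse in \cite[Sec.~V-D]{Tian} begins. We derive it instead by the familiar chain rule proof of Shearer's inequality \cite{Rad,MT}. What we add is this direct derivation, and the observation that in the variables $h_i$ the rest of the converse takes a few lines. The forward part is included for completeness and claims no new idea. Its parity check appears in \cite{GT} for three receivers and is a special case of the erasure codes in \cite{Tian}, and successive encoding is used in \cite{SLCisit}.

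\section{Problem Definition and Preliminaries}

A broadcast channel $p$ specifies, for each block length $n$, the law of the outputs $Y_1^n,\ldots,Y_K^n$ given the input $X^n$. The alphabets are arbitrary and the channel may have memory. The letters $\cA$ and $\cB$ denote nonempty subsets of $\{1,\ldots,K\}$, and $|\cA|$ is called the \emph{level} of $\cA$. Unless restricted, the indices $i,j,k$ range over $1,\ldots,K$.

\begin{definition}
Let $\vec{R}=(R_1,\ldots,R_K)$ be non-negative. In an $(n,\vec{R})$ code, the encoder maps independent uniform messages $W_\cA$, of $\lfloor nR_{|\cA|}\rfloor$ bits each, to $X^n$. Receiver $k$ estimates $\mathcal{W}_k=(W_\cA:k\in\cA)$ from $Y_k^n$. Let $P_e^{(n)}$ be the probability that some receiver errs. The vector $\vec{R}$ is \emph{achievable} if there are $(n,\vec{R})$ codes with $P_e^{(n)}\to0$, and $\cC_p$ is the closure of the set of achievable vectors.
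\end{definition}

\begin{definition}
The \emph{latent capacity region} of a non-negative vector $\vec{R}^*$ is
\begin{align*}
\cC(\vec{R}^*)=\bigcap_{p:\,\vec{R}^*\in\cC_p}\cC_p.
\end{align*}
\end{definition}

Apart from the basic properties of entropy, we use three textbook facts. The first is Fano's inequality \cite{CT}, which gives
\begin{align}
H(\mathcal{W}_k|Y_k^n)=o(n)\quad\text{when }P_e^{(n)}\to0.\label{eqn:fano}
\end{align}
The second is that a memoryless channel which delivers an $L$-bit symbol with probability $q$, and otherwise erases it, has capacity $qL$. The third is that a point outside a nonempty closed convex subset of $\mathbb{R}^K$ is strictly separated from it by a hyperplane.

\section{Main Result}

The exchange rates of \cite{Tian} are
\begin{align*}
\phi_{i,j}=
\begin{cases}
\binom{j-1}{j-i}\big/\binom{K-i}{j-i},& i<j,\\[3pt]
\binom{K-j}{i-j}\big/\binom{i}{i-j},& i\geq j.
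\end{cases}
\end{align*}
Let $\cC^*(\vec{R}^*)$ consist of the vectors $\vec{R}$ for which some numbers $r_{i,j}\geq0$ satisfy, for all $i$ and all $j$ respectively,
\begin{align}
\sum_j r_{i,j}\leq R_i^*,\qquad 0\leq R_j\leq\sum_i\phi_{i,j}r_{i,j}.\label{eqn:region}
\end{align}
This set is a projection of a polytope, so it is closed and convex.

\begin{theorem}[Tian]
\label{thm:main}
For every $K$ and every non-negative $\vec{R}^*$,
\begin{align*}
\cC(\vec{R}^*)=\cC^*(\vec{R}^*).
\end{align*}
\end{theorem}

The forward part shows that $\vec{R}^*\in\cC_p$ implies $\cC^*(\vec{R}^*)\subseteq\cC_p$. The converse part exhibits a channel $p^*$ with $\vec{R}^*\in\cC_{p^*}\subseteq\cC^*(\vec{R}^*)$.

In both parts we measure each level by its \emph{total} rate:
\begin{align*}
T_i=\tbinom{K}{i}R_i,\qquad T_i^*=\tbinom{K}{i}R_i^*,\qquad t_{i,j}=\tbinom{K}{i}r_{i,j}.
\end{align*}
For $i\leq j$ we have $\binom{K}{i}\binom{K-i}{j-i}=\binom{K}{j}\binom{j}{i}$ and $\binom{j-1}{j-i}=\frac{i}{j}\binom{j}{i}$. These identities, with $i$ and $j$ interchanged in the first one when $i>j$, give $\binom{K}{j}\phi_{i,j}=\binom{K}{i}\min\{1,i/j\}$. Thus (\ref{eqn:region}) becomes
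\begin{align}
\sum_j t_{i,j}\leq T_i^*,\quad 0\leq T_j\leq\sum_i\min\{1,i/j\}\,t_{i,j}.\label{eqn:totals}
\end{align}
In words, total rate moves down without loss, and is multiplied by $i/j$ when it moves up from level $i$ to level $j$.

\section{Proof of the Forward Part for Theorem \ref{thm:main}}

New codes are obtained from old ones by precoding. Let $F$ map tuples $W'$ of new messages to tuples of old messages, in such a way that each receiver can compute its new messages from its old ones. Give $F(W')\oplus D$ to the old encoder, where the bit string $D$ is known to all terminals. If $D$ is drawn uniformly and independently, the encoder input is uniform. Hence for some fixed $D$ the error probability is at most that of the old code. In particular, padding with zeros shows that rates can be lowered without leaving the achievable set, and so also without leaving $\cC_p$.

\begin{lemma}
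\label{lemma:step}
Let $\vec{R}\in\cC_p$ and $i<K$. The vector remains in $\cC_p$ if $(T_i,T_{i+1})$ is replaced by either of
\begin{align*}
\text{down:}\quad&(T_i+s,\ T_{i+1}-s),&&0\leq s\leq T_{i+1},\\
\text{up:}\quad&(T_i-s,\ T_{i+1}+\tfrac{i}{i+1}s),&&0\leq s\leq T_i.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Since $\cC_p$ is closed, we may assume by continuity that $\vec{R}$ is achievable. Let $N$ be the number of pairs $\cA\subset\cB$ with $|\cA|=i$ and $|\cB|=i+1$, and give each pair a packet of $\lfloor ns/N\rfloor$ bits. Sets of the same level occur in equally many pairs. So in both constructions below the packets fit into the old messages, and the new rates are symmetric. Bits outside the packets keep their former use.

To move down, place the packet of $(\cA,\cB)$ in the old message $W_\cB$ and fill it with new data for $\cA$. Every receiver in $\cA$ obtains it.

To move up, place the packet of $(\cA,\cB)$ in the old message $W_\cA$. Of the $i+1$ packets with a given $\cB$, fill $i$ with new data for $\cB$ and the last with their modulo two sum. A receiver $k\in\cB$ misses only the packet with $\cA=\cB\setminus\{k\}$, and recovers it from the others.

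In both cases the new message lengths are within $O(1)$ bits of $n$ times the claimed rates, which therefore lie in $\cC_p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the forward part]
Let $\vec{R}^*\in\cC_p$ and let (\ref{eqn:totals}) hold. Set aside portions $t_{i,1},\ldots,t_{i,K}$ of each $T_i^*$, and carry the portion $t_{i,j}$ to level $j$ one step at a time by Lemma \ref{lemma:step}. If $j\leq i$ it arrives whole. If $j>i$ it is multiplied by $\frac{i}{i+1}\cdots\frac{j-1}{j}=\frac{i}{j}$. Each level $j$ now holds at least $T_j$, and lowering the rates gives $\vec{R}\in\cC_p$.
\end{IEEEproof}

\section{Proof of the Converse Part for Theorem \ref{thm:main}}

Fix an integer $L>\max_iR_i^*$. The channel $p^*$ has one link for each set $\cA$. At each time this link accepts an $L$-bit symbol, and its output $V_\cA$ is that symbol with probability $R^*_{|\cA|}/L$ and an erasure otherwise. Erasures are independent across links and times, and independent of the inputs. Receiver $k$ observes
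\begin{align*}
Y_k=(V_\cA:k\in\cA).
\end{align*}
Link $\cA$ has capacity $R^*_{|\cA|}$, so coding separately on each link shows that $\vec{R}^*\in\cC_{p^*}$.

Let $S$ be the erasure pattern of all links over a block. It is independent of the messages. Each unerased symbol carries at most $L$ bits, so for any code
\begin{align}
H(V_\cA^n|S)\leq nR^*_{|\cA|}.\label{eqn:link}
\end{align}

\subsection{Two Consequences of the Chain Rule}

\begin{lemma}
\label{lemma:chain}
If $\vec{R}$ is achievable on $p^*$, then there are numbers $h_1,\ldots,h_K$ such that for every $j$,
\begin{align}
\sum_{i\geq j}T_i&\leq\sum_{i\geq j}h_i,\label{eqn:tail}\\
\sum_{i\leq j}i\,h_i&\leq\sum_{i\leq j}i\,T_i^*.\label{eqn:head}
\end{align}
\end{lemma}
\begin{IEEEproof}
Take $(n,\vec{R})$ codes with $P_e^{(n)}\to0$, and put $Z_\cA=(W_\cA,V_\cA^n)$. For a family $\cF$ of sets write $Z(\cF)=(Z_\cA:\cA\in\cF)$, and define $W(\cF)$ and $V^n(\cF)$ likewise. List all the sets with larger ones first, breaking ties arbitrarily, and let
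\begin{align*}
g_\cA&=\tfrac1nH\big(Z_\cA\,\big|\,S,\ (Z_\cB:\cB\text{ precedes }\cA)\big),\\
h_i^{(n)}&=\sum_{|\cA|=i}g_\cA.
\end{align*}

The sets of level at least $j$ form an initial segment of the list. By the chain rule,
\begin{align}
\sum_{i\geq j}h_i^{(n)}&=\tfrac1nH\big((Z_\cA:|\cA|\geq j)\,\big|\,S\big)\notag\\
&\geq\tfrac1nH(W_\cA:|\cA|\geq j)=\sum_{i\geq j}T_i-o(1).\label{eqn:tailn}
\end{align}

Next fix a receiver $k$, and let
\begin{align*}
\cF=\{\cA:k\in\cA,\ |\cA|\leq j\},\qquad\cG=\{\cB:|\cB|>j\}.
\end{align*}
Then
\begin{align*}
n\sum_{\cA\in\cF}g_\cA
&\stackrel{(a)}{\leq}H\big(Z(\cF)\,\big|\,S,Z(\cG)\big)\\
&\leq H\big(V^n(\cF)\,\big|\,S\big)\\
&\qquad+H\big(W(\cF)\,\big|\,V^n(\cF),V^n(\cG)\big)\\
&\stackrel{(b)}{\leq}n\sum_{\cA\in\cF}R^*_{|\cA|}+o(n).
\end{align*}
For (a), note that all of $\cG$ precedes all of $\cF$. In each $g_\cA$, drop all conditioning except on $S$, $Z(\cG)$ and the earlier members of $\cF$, and apply the chain rule. For (b), use (\ref{eqn:link}) on the first term. The second term is $o(n)$ by (\ref{eqn:fano}), since $W(\cF)$ is part of $\mathcal{W}_k$ and $\cF\cup\cG$ includes every link seen by receiver $k$.

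Now sum over $k$. A set of level $i\leq j$ is counted once for each of its $i$ elements, so
\begin{align}
\sum_{i\leq j}i\,h_i^{(n)}\leq\sum_{i\leq j}i\,T_i^*+o(1).\label{eqn:headn}
\end{align}
The numbers $h_i^{(n)}$ are non-negative, and they are bounded by (\ref{eqn:headn}) with $j=K$. Passing to the limit in (\ref{eqn:tailn}) and (\ref{eqn:headn}) along a convergent subsequence proves the lemma.
\end{IEEEproof}

\textit{Example:} Let $K=3$. Add (\ref{eqn:tail}) for $j=1,2$, and then add (\ref{eqn:head}) for $j=2,3$ with weights $\frac13,\frac23$. This gives
\begin{align*}
T_1+2T_2+2T_3\leq h_1+2h_2+2h_3\leq T_1^*+2T_2^*+2T_3^*,
\end{align*}
which is the bound on $3R_1+6R_2+2R_3$ in \cite[Sec.~V-A]{Tian}. The general case differs only in the choice of weights.

\subsection{Bounding an Arbitrary Rate Combination}

\begin{IEEEproof}[Proof of the converse part]
Let $\vec{R}$ be achievable on $p^*$, and let $h_1,\ldots,h_K$ be as in Lemma \ref{lemma:chain}. Given any real numbers $a_1,\ldots,a_K$, put $a_j^+=\max\{a_j,0\}$ and
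\begin{align}
w_i=\max_j\ a_j^+\min\{1,i/j\}.\label{eqn:w}
\end{align}
Then $w_i\geq a_i^+$, the sequence $w_i$ is non-decreasing, and the sequence $w_i/i=\max_ja_j^+\min\{1/i,1/j\}$ is non-increasing. With $w_0=w_{K+1}=0$, the numbers
\begin{align*}
\alpha_j=w_j-w_{j-1},\qquad\beta_j=\frac{w_j}{j}-\frac{w_{j+1}}{j+1}\qquad(1\leq j\leq K)
\end{align*}
are therefore non-negative, and by telescoping
\begin{align*}
\sum_{j\leq i}\alpha_j=w_i=i\sum_{j\geq i}\beta_j.
\end{align*}
Adding the inequalities (\ref{eqn:tail}) with weights $\alpha_j$, and the inequalities (\ref{eqn:head}) with weights $\beta_j$, gives the second and third steps of
\begin{align}
\sum_ia_iT_i\leq\sum_iw_iT_i\leq\sum_iw_ih_i\leq\sum_iw_iT_i^*.\label{eqn:final}
\end{align}

The right-hand side is attained in $\cC^*(\vec{R}^*)$. Indeed, for each $i$ with $w_i>0$ choose one maximizing $j$ in (\ref{eqn:w}) and set $t_{i,j}=T_i^*$. Set all other $t_{i,j}$ to zero. The totals $\widehat{T}_j=\sum_i\min\{1,i/j\}\,t_{i,j}$ satisfy (\ref{eqn:totals}), and $\sum_ja_j\widehat{T}_j=\sum_iw_iT_i^*$.

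Thus no linear functional is larger at $\vec{R}$ than its maximum over the closed convex set $\cC^*(\vec{R}^*)$, and so $\vec{R}\in\cC^*(\vec{R}^*)$. Taking the closure gives $\cC_{p^*}\subseteq\cC^*(\vec{R}^*)$, which completes the proof of Theorem \ref{thm:main}.
\end{IEEEproof}

\textit{Remark:} The polyhedral description also follows. The proof shows that $\cC^*(\vec{R}^*)$ is cut out of the non-negative orthant by the inequalities $\sum_iw_iT_i\leq\sum_iw_iT_i^*$ with $w_1=1$ and $1\leq w_{i+1}/w_i\leq(i+1)/i$ for $i<K$. Such an inequality is affine in each ratio $w_{i+1}/w_i$ when the other ratios are fixed. It is therefore enough to keep the $2^{K-1}$ inequalities in which every ratio is at an endpoint. These are the bounds of \cite[Cor.~4]{SLC} for the full set of receivers.

\section{Conclusion}

The converse for the symmetric latent capacity region reduces to two properties of one chain rule expansion. The sets above any level account for at least the entropy of their own messages. Once their messages and link outputs are known, the entropy remaining at a receiver is at most the capacity of its other links. These two properties correspond to the monotonicity of $w_i$ and of $w_i/i$, which is all that is needed from the exchange rates. The proof also shows that for every real $\vec{R}^*\geq0$ the latent region is the capacity region of a single discrete memoryless channel. It does not determine the region without the symmetry assumption.

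\end{document}
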